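# Polyhedral stable norms on non-orientable surfaces: characterization, stability and realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balacheff and Massart proved that every conformal class on a closed non-orientable surface contains a metric whose stable ball is a polytope. Their examples have at most $4b_1-2$ vertices. We characterize all metrics with polyhedral stable norm and prove that they form a $C^0$-open set. We give a finite necessary and sufficient criterion for a polytope to occur. For $b_1=2$, the polygons that occur are exactly the unimodular ones. For every $b_1\ge2$ the number of vertices is unbounded, even among hyperbolic metrics.

## 1. Introduction

Throughout, $M$ is a closed connected non-orientable surface with first Betti number $b\ge2$, and metrics are smooth and Riemannian. Let $H=H_1(M;\mathbb R)$ and let $\Lambda\subset H$ be the lattice of integer classes. A class is *rational* if a positive multiple of it lies in $\Lambda$. The stable norm of a metric $g$ is
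$$\|h\|_g=\inf\Big\{\sum|r_i|\,\ell_g(\gamma_i):\ \sum r_i[\gamma_i]=h\Big\}.$$
Its unit ball and unit sphere are $B_g$ and $S_g$.

Closed geodesics are prime and oriented. A closed geodesic $\gamma$ is *minimizing* if $\ell(\gamma)=\|[\gamma]\|$. A finite family of them is a *minimizing cycle* if $\sum\ell(\gamma)=\|\sum[\gamma]\|$. An invariant probability measure of the geodesic flow on $T^1M$ is *minimizing* if its homology class lies in $S_g$.

A simple closed curve is of *type I* if it is one-sided or separating, and of *type II* otherwise. This is equivalent to the definition in [BM] through the orientation cover.

### Previous results

In dimension at least three, every centrally symmetric polytope with rational vertex directions is a stable ball in every conformal class (Babenko–Balacheff [BB]; see also [J]). On an orientable surface of positive genus, the stable ball is never a polytope (see [M1]). For non-orientable surfaces, the best results I know are the three theorems of Balacheff and Massart [BM].

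* **A.** Every minimizing closed geodesic belongs to a minimizing cycle with at least $\lceil b/2\rceil-1$ homologically independent components.
* **B.** If $h\in S_g$ is rational and all its minimizing cycles consist of curves of type I, then condition (iii) of Theorem 5 below holds.
* **C.** Every conformal class contains a metric for which $B_g$ is a polytope.

The polytopes in C are spanned by pairwise disjoint curves, so they have at most $4b-2$ vertices. In [M2, Chapter 2] this bound is presented as a feature that distinguishes surfaces from higher dimensions. We shall see that it fails for general polyhedral stable norms.

### New results

The first two theorems replace the existence statement C by a description of all the metrics and all the polytopes involved. Put
$$\Delta(g)=\inf\{\ell_g(\gamma)-\|[\gamma]\|_g:\ \gamma\text{ a smooth simple closed curve of type II}\}.$$

**Theorem 1.** *For any metric $g$ on $M$, the following are equivalent.*

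* (a) *$B_g$ is a polytope.*
* (b) *Every minimizing measure is supported on closed geodesics of type I.*
* (c) *$\Delta(g)>0$.*
* (d) *The minimizing closed geodesics have bounded length.*
* (e) *There are $\varepsilon>0$ and a finite set $E\subset\Lambda\setminus\{0\}$ such that $B_{g'}=\operatorname{conv}\{v/\|v\|_{g'}:v\in E\}$ for every metric $g'$ with $e^{-\varepsilon}g\le g'\le e^{\varepsilon}g$.*

*In particular, the metrics with polyhedral stable norm form a $C^0$-open set.*

Let $P\subset H$ be a centrally symmetric polytope with non-empty interior, norm $\|\cdot\|_P$, and $2n$ vertices $\pm p_1,\dots,\pm p_n$. Consider smooth, oriented, pairwise transverse simple closed curves $\gamma_1,\dots,\gamma_n$. More than two may pass through a point. Their union is a graph $G$ whose vertices are the crossing points; a curve without crossings counts as one edge. Give each edge a positive weight $\lambda(e)$, and extend $\lambda$ additively. A *circuit* is an embedded circle in $G$.

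We call these data a *certificate* for $P$ if:

* **(C1)** $[\gamma_i]=\lambda(\gamma_i)\,p_i$ for all $i$;
* **(C2)** $\gamma_i\cap\gamma_j=\emptyset$ whenever $i\ne j$ and $p_i$ shares a facet with $p_j$ or with $-p_j$;
* **(C3)** $\lambda(\delta)>\|[\delta]\|_P$ for every circuit $\delta$ other than $\gamma_1,\dots,\gamma_n$.

If $p_i$ is rational, let $v_i$ be the primitive vector of $\Lambda$ on its ray, and set
$$r_P=\min_{v\in\Lambda\setminus\{0\}}\|v\|_P,\qquad K_i=\lfloor4\|v_i\|_P/r_P\rfloor+1.$$

**Theorem 2.** *The following are equivalent.*

* (a) *$P=B_g$ for some metric $g$.*
* (b) *Every conformal class contains a metric $g$ with $B_g=P$.*
* (c) *$P$ has a certificate.*
* (d) *The vertices of $P$ are rational, and $P$ has a certificate with $\#(\gamma_i\cap\gamma_j)\le K_iK_j$ for $i\ne j$.*

*Consequently, given a centrally symmetric polytope with vertices in $\mathbb Q^b$, it is decidable whether it is a stable ball of $M$ under some identification $\Lambda\cong\mathbb Z^b$.*

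**Theorem 3.** *Fix any conformal class on $M$.*

* (a) *Let $b=2$. A centrally symmetric convex polygon is the stable ball of a metric in this class if and only if it is unimodular. This means that its vertices are rational and that the primitive vectors on the rays through any two consecutive vertices form a basis of $\Lambda$.*
* (b) *For every $b\ge2$, the numbers of vertices of the polyhedral stable balls in this class are exactly the even integers $\ge2b$.*

Put $\rho=2\operatorname{arsinh}1$.

**Theorem 4.** *Consider hyperbolic metrics on $M$.*

* (a) *If there are $b$ disjoint one-sided simple closed geodesics of length $<\rho$, then $B_g$ is a polytope.*
* (b) *Let $b=2$. Let $m$ be the length of the unique simple closed geodesic with orientable complement, and $s$ the length of the shortest two-sided simple closed geodesic. Then $B_g$ is a polygon if and only if*
$$\sinh(m/2)\tanh(s/2)>1 .$$
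* (c) *For every $b\ge2$, there are hyperbolic metrics whose stable balls are polytopes with arbitrarily many vertices.*

We also obtain the optimal forms of B and A. For $h\in S_g$, let
$$\operatorname{St}(h)=\{h'\in S_g:[h,h']\subset S_g\}.$$

**Theorem 5.** (a) *For any $h\in S_g$, rational or not, the following are equivalent.*

* (i) *Every minimizing measure of class $h$ is supported on closed geodesics of type I.*
* (ii) *$\operatorname{St}(h)$ is a neighbourhood of $h$ in $S_g$.*
* (iii) *For each $v\in H$ there is $t_0>0$ such that $\{(h+tv)/\|h+tv\|:0\le t\le t_0\}$ is a segment, possibly a point.*
* (iv) *$\operatorname{St}(h)$ has non-empty interior in $S_g$.*

(b) *Every minimizing closed geodesic belongs to a minimizing cycle with $\lfloor b/2\rfloor$ homologically independent components. This is optimal for every $b$.*

A corollary in §6.2 of the arXiv version of [BM] asserts flats of dimension $\lceil b/2\rceil-1$, which corresponds to $\lceil b/2\rceil$ independent components. For even $b$ this agrees with Theorem 5(b). For odd $b$, the example in §4 shows that it is one too many.

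## 2. Calibrations

We quote two facts.

* **(F1)** $B_g$ is the set of homology classes of invariant probability measures on $T^1M$ [BM, §3].
* **(F2)** On a closed surface, the support of a minimizing measure with rational class consists of closed geodesics ([CMP, Proposition 2.1], [BM, Proposition 5.6]).

The rest of this section is standard in Aubry–Mather and weak KAM theory. In particular, (K1) is a form of Mather's graph property [Mat].

Let $c\in H^*$ have dual norm $1$. A *calibration* of $c$ is a 1-Lipschitz function $u$ on the universal cover such that $u(Tx)=u(x)+c(T)$ for all deck transformations $T$. One exists: take
$$u(x)=\inf_T\big(d(x,Tx_0)+c(T)\big),$$
which is finite because $|c(T)|\le d(x_0,Tx_0)$.

A *calibrated line* is a 1-Lipschitz curve $\sigma:\mathbb R\to M$ whose lifts satisfy $u(\tilde\sigma(t))-u(\tilde\sigma(s))=t-s$. Its lifts minimize distance, so it is a unit speed geodesic.

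**(K1)** *Two calibrated lines with $\sigma_1(0)=\sigma_2(0)$ coincide.*

Indeed, following $\sigma_1$ until time $0$ and then $\sigma_2$ gives a calibrated line, which has no corner. In particular, closed calibrated geodesics are simple, and distinct ones are disjoint.

**(K2)** *An invariant probability measure $\mu$ is supported on calibrated lines if and only if $c([\mu])=1$. A closed geodesic $\gamma$ is calibrated if and only if $c([\gamma])=\ell(\gamma)$.*

To see this, let $\psi(v)$ be the increase of $u$ in unit time along a lift of the geodesic with initial vector $v$. Then $\psi$ is continuous and $\psi\le1$. The function $u$ is the sum of a primitive of a smooth closed form of class $c$ and a continuous function on $M$. Hence $\int\psi\,d\mu=c([\mu])$, and (K2) follows.

**(K3)** *Let $g_n\to g$ uniformly, and let $u_n$ be a calibration of $c_n$ for $g_n$, with $u_n(x_0)=0$. After passing to a subsequence, $(c_n,u_n)$ converges to a class $c$ of dual norm $1$ and a calibration $u$ of $c$ for $g$. Let $\sigma_n$ be non-contractible closed curves, periodically parametrized by $g_n$-arclength, with $\ell_{g_n}(\sigma_n)-c_n([\sigma_n])\to0$. Then $(\sigma_n)$ is precompact for locally uniform convergence, and all its limits are $u$-calibrated lines.*

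The compactness statements follow from Arzelà–Ascoli. The defect $(t-s)-u_n(\tilde\sigma_n(t))+u_n(\tilde\sigma_n(s))$ is non-negative and additive over intervals, and it tends to zero over one period. The periods are bounded below, so the defect tends to zero on every bounded interval.

Write $\hat\gamma=[\gamma]/\ell(\gamma)$. If $\mu$ is supported on closed geodesics, then $[\mu]$ is the $\mu$-average of their classes $\hat\gamma$. It is therefore a convex combination of at most $b+1$ of them. Rational points are dense in $S_g$, so (F1), (F2) and (K2) give
$$B_g=\overline{\operatorname{conv}}\{\hat\gamma:\gamma\text{ a minimizing closed geodesic}\}.\tag{1}$$

For a two-sided simple closed curve $\gamma$, let $\gamma^*\in H^1(M;\mathbb Z)$ be the algebraic crossing number with respect to a co-orientation of $\gamma$. For one-sided $\gamma$, put $\gamma^*=0$. Thus $\gamma^*=0$ exactly when $\gamma$ is of type I.

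## 3. A trapping lemma

The next lemma plays the role of the key lemmas of [M1] and [BM, §5], which concern a fixed geodesic flow. Here the metrics converge only uniformly and the curves need not be geodesics, so we have no control on tangent directions.

**Lemma 6.** *Let $g_n\to g$ uniformly, and let $c_n$ have dual norm $1$ for $g_n$. Let $\Gamma_n$ be a finite family of disjoint, oriented, non-contractible smooth simple closed curves with*
$$\max_{\delta\in\Gamma_n}\big(\ell_{g_n}(\delta)-c_n([\delta])\big)\to0 .$$
*Suppose that curves $\delta_n\in\Gamma_n$, periodically parametrized by $g_n$-arclength, converge locally uniformly to a simple closed $g$-geodesic $\gamma$. Suppose also that, for each $n$, there are weights $t_\delta>0$ with $\gamma^*\big(\sum_{\delta\in\Gamma_n}t_\delta[\delta]\big)=0$.*

*Then the lengths of the $\delta_n$ are bounded. Hence $\delta_n$ eventually lies in any given neighbourhood of $\gamma$.*

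*Proof.* Suppose the lengths tend to infinity along a subsequence, and extract further as in (K3). Then $\gamma$ is $u$-calibrated.

Let $A=(\mathbb R/L\mathbb Z)\times(-r,r)$, with Fermi coordinates $(x,y)$, so that $(t,0)$ projects to $\gamma(t)$. If $\gamma$ is two-sided, $A$ is a tubular neighbourhood of $\gamma$ and $L=\ell(\gamma)$. If $\gamma$ is one-sided, $A$ is the double cover of such a neighbourhood and $L=2\ell(\gamma)$. Let $Z_n$ be the preimage of $\Gamma_n$ in $A$. It is a properly embedded, oriented, weighted 1-manifold.

The weighted intersection number of $Z_n$ with the core of $A$ is zero. In the two-sided case this is the hypothesis. In the one-sided case, the deck transformation preserves $Z_n$ and the class of the core but reverses the orientation of $A$, so the number equals its negative.

Therefore there is a locally constant function $w_n$ on $A\setminus Z_n$ that increases by the weight of a strand when the strand is crossed from its right to its left. The value of $w_n$ just to the left of a connected component of $Z_n$ is constant along that component.

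By Sard's theorem, choose $a\in(0,L/4)$ so that the lines $x=\pm a$ are transverse to every $Z_n$. Let $R=[-a,a]\times(-r,r)$. Call a component of $Z_n\cap R$ *traversing* if it joins the two vertical sides. Call it *forward* if it runs from $x=-a$ to $x=a$.

For large $n$, the arc $\delta_n|_{[-L,2L]}$ is embedded and has a lift uniformly close to $t\mapsto(t,0)$. This lift contains two distinct forward arcs. The compact part $R_n$ of $R$ between them lies in $\{|y|\le\eta_n\}$, where $\eta_n\to0$.

The traversing arcs in $R_n$ are finite in number and are ordered from bottom to top. Every other component of $Z_n\cap R_n$ is a circle or has both ends on one vertical side. Such components do not separate two consecutive traversing arcs.

If all traversing arcs in $R_n$ were forward, the value of $w_n$ on their left would therefore increase strictly from each arc to the next. This is impossible, since the first and last arcs lie on the same component of $Z_n$. So some arc in $R_n$ runs from $x=a$ to $x=-a$.

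Parametrize the corresponding curve $\sigma_n\in\Gamma_n$ so that this arc starts at time $0$. The arc has length at least $2a-o(1)$, so the lift of $\sigma_n$ is still in $R$ at time $a$. On the other hand, $\sigma_n(0)\to\gamma(a)$. By (K3) and (K1), $\sigma_n\to\gamma(a+\cdot)$. The lift at time $a$ therefore tends to $(2a,0)\notin R$, a contradiction. ∎

## 4. Local structure: proof of Theorem 5

Note that $h'\in\operatorname{St}(h)$ if and only if $c(h)=c(h')=1$ for some $c$ of dual norm $1$. The next proposition extends the local theorem of [M1].

**Proposition 7.** *Let $h\in S_g$, and suppose that every minimizing measure of class $h$ is supported on closed geodesics. Let $\Gamma(h)$ be the set of geodesics in these supports, and let*
$$W(h)=\bigcap_{\gamma\in\Gamma(h)}\ker\gamma^*\subset H.$$
*Then $\operatorname{St}(h)\subset W(h)$, and $\operatorname{St}(h)$ is a neighbourhood of $h$ in $S_g\cap W(h)$.*

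*Proof.* Let $h'\in\operatorname{St}(h)$, let $\mu'$ be a minimizing measure of class $h'$, and let $\gamma\in\Gamma(h)$ be two-sided. By (K1) and (K2), no geodesic in the support of $\mu'$ crosses $\gamma$. Represent $\gamma^*$ by a bump form in a collar of $\gamma$. Its integrals along arcs of these geodesics are uniformly bounded, so $\gamma^*(h')=0$. This proves the first assertion.

Suppose the second assertion fails. The set $\operatorname{St}(h)$ is closed, and $W(h)$ is defined by integer equations. So there are rational points $h_n\to h$ in $(S_g\cap W(h))\setminus\operatorname{St}(h)$. Choose $c_n$ of dual norm $1$ with $c_n(h_n)=1$. By (F2),
$$h_n=\sum_{i=1}^k t_{n,i}\,\hat\delta_{n,i},\qquad t_{n,i}>0,\quad\sum_it_{n,i}=1,\quad k\le b+1,$$
where the $\delta_{n,i}$ are disjoint simple closed geodesics with $c_n(\hat\delta_{n,i})=1$.

Pass to a subsequence along which $k$ is constant, $t_{n,i}\to t_i$, and the invariant probability measures on $\delta_{n,i}$ converge to measures $\mu_i$. Then $\sum t_i\mu_i$ has class $h$.

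If $t_i>0$, the support of $\mu_i$ contains some $\gamma\in\Gamma(h)$. With suitable origins, $\delta_{n,i}\to\gamma$ locally uniformly. Since $\gamma^*(h_n)=0$, Lemma 6 bounds the lengths of the $\delta_{n,i}$. Thus $\hat\delta_{n,i}=[\delta_{n,i}]/\|[\delta_{n,i}]\|$ takes finitely many values, and so it equals its limit $[\mu_i]$ for large $n$.

It follows that $c_n(h)=\sum t_i\,c_n([\mu_i])=1$ for large $n$. So $h_n\in\operatorname{St}(h)$, a contradiction. ∎

**Proof of Theorem 5(a).** Proposition 7 gives (i)⇒(ii), and (ii)⇒(iii) is immediate.

Assume (iii), and let $C$ be the closed cone $\mathbb R_{\ge0}\operatorname{St}(h)$. Then $H=\bigcup_{n\ge1}n(C-h)$. By Baire's theorem $C$ has non-empty interior, which is (iv).

Assume (iv), and let $U\subset\operatorname{St}(h)$ be non-empty and open in $S_g$. The open set $h+\mathbb R_{>0}U$ contains a rational class $h+th'$, with $t>0$ and $h'\in U$. Let $\mu,\mu'$ be minimizing measures of classes $h,h'$. Then $(\mu+t\mu')/(1+t)$ is minimizing and has rational class. By (F2), $\mu$ is supported on closed geodesics. Proposition 7 now gives $U\subset W(h)$, so $W(h)=H$. This is (i). ∎

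**Proof of Theorem 5(b).** Among the minimizing cycles containing the given geodesic, choose one whose classes span a subspace $V$ of maximal dimension $d$. Let $h=\sum[\gamma]/\sum\ell(\gamma)$ be its normalized class. This class is rational, so Proposition 7 applies, and $V\subset W(h)$.

If $V\ne W(h)$, Proposition 7 gives a rational $h'\in\operatorname{St}(h)\setminus V$. A calibration of a class supporting $[h,h']$ then calibrates our cycle. By (F2), it also calibrates a closed geodesic whose class is outside $V$. This contradicts maximality. So $\dim W(h)=d$.

Choose $q=b-d$ curves in $\Gamma(h)$ with independent classes $\gamma^*$. They are disjoint and two-sided. By independence, their union $Y$ does not separate $M$. Hence $\dim H_2(M,Y;\mathbb R)\le1$, and their homology classes span a space of dimension at least $q-1$. These classes lie in $W(h)$. Thus $d\ge b-d-1$, that is, $d\ge\lfloor b/2\rfloor$.

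For optimality, put $k=\lfloor b/2\rfloor$ and build $M$ as follows.

* If $b=2k$, double a sphere with $k+1$ holes, and add a cross-cap away from the gluing curves.
* If $b=2k+1$, take a sphere with $2k+2$ holes, and glue its boundary circles in pairs by maps preserving the boundary orientation.

In both cases the gluing curves $\gamma_0,\dots,\gamma_k$ are two-sided, and the $\gamma_i^*$ span a space of dimension $b-k$. With suitable orientations, the only relation among their classes is $[\gamma_0]=[\gamma_1]+\dots+[\gamma_k]$.

Choose $c$ with $c([\gamma_i])=1$ for $i\ge1$. Represent it by a closed form $\omega$ equal to $dx$ on collars $(\mathbb R/c([\gamma_i])\mathbb Z)\times(-1,1)$ of $\gamma_0,\dots,\gamma_k$. Choose a metric equal to $dx^2+dy^2$ near these curves, and large enough elsewhere that $|\omega|\le1$.

Then $h=\hat\gamma_0=\frac1k\sum_{i\ge1}\hat\gamma_i$ lies in $S_g$, and all the $\gamma_i$ lie in $\Gamma(h)$. So $\dim W(h)\le k$. Every component $\gamma$ of a minimizing cycle containing $\gamma_0$ has $\hat\gamma\in\operatorname{St}(h)\subset W(h)$. Such a cycle therefore has at most $k$ independent components. ∎

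## 5. Proof of Theorem 1

The implication (e)⇒(a) is trivial, and (d)⇒(a) follows from (1).

**(a)⇒(b).** Each $h\in S_g$ lies on a facet, so $\operatorname{St}(h)$ has non-empty interior. Apply Theorem 5(a).

**(b)⇒(c) and (e).** Assume (b).

*Claim. Let $g_n\to g$ uniformly, and let $\delta_n$ be non-contractible smooth simple closed curves with $\ell_{g_n}(\delta_n)-\|[\delta_n]\|_{g_n}\to0$. Then, along a subsequence, the $\delta_n$ have bounded length and are of type I.*

Choose $c_n$ of dual norm $1$ with $c_n([\delta_n])=\|[\delta_n]\|_{g_n}$, and extract as in (K3). Let $X\subset T^1M$ be the set of initial vectors of all subsequential limits of the curves $\delta_n(t_n+\cdot)$, for arbitrary sequences $t_n$. This set is non-empty, compact and invariant, and its orbits are calibrated lines.

So $X$ carries an invariant probability measure, which is minimizing by (K2). By (b), $X$ contains a closed geodesic $\gamma$ of type I. After reparametrization, a subsequence of the $\delta_n$ converges to $\gamma$.

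Since $\gamma^*=0$, Lemma 6 applies with $\Gamma_n=\{\delta_n\}$. The lengths are bounded, and $\delta_n$ eventually lies in a tubular neighbourhood of $\gamma$. That neighbourhood is a Möbius band or a separating annulus. A two-sided simple closed curve in it vanishes in $H_1(M;\mathbb Z/2)$, and so separates $M$. This proves the claim.

Taking $g_n=g$ in the claim gives (c). The claim also shows that the minimizing closed geodesics of all metrics in some $C^0$-neighbourhood of $g$ have uniformly bounded length. Their classes lie in a finite set $E$, and (1) gives (e).

**(c)⇒(d).** Suppose that minimizing closed geodesics $\delta_n$ have lengths tending to infinity. We show that $\Delta(g)=0$. Choose a calibration for each $\delta_n$ and extract as in (K3).

By the pigeonhole principle, after a further extraction, three of the vectors $\dot\delta_n(j)$, for integers $1\le j\le\ell(\delta_n)$, converge to one vector $v\in T_x^1M$. Fix a short arc $J$ through $x$ transverse to $v$. Then $\delta_n$ crosses $J$ at three distinct points tending to $x$.

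By (K1) and (K3), the tangent vectors of $\delta_n$ at any points tending to $x$ tend to $v$. So for large $n$, all intersections of $\delta_n$ with the subarc of $J$ spanned by these three points are transverse and have the same direction.

Put $k=2$ if $\delta_n$ is one-sided, and $k=3$ if it is two-sided. Choose $k$ of these intersections that are consecutive along $J$. They lie in a small box that meets $\delta_n$ in exactly $k$ parallel strands, numbered $1,\dots,k$ along $J$. After leaving the box along strand $j$, the curve next enters along strand $\tau(j)$, where $\tau$ is a $k$-cycle.

Close each of the $k$ outer arcs by a short path in the box from the entrance of strand $\tau(j)$ to the exit of strand $j$. This gives smooth simple closed curves $\beta_1,\dots,\beta_k$. Their sum is homologous to $\delta_n$ over $\mathbb Z$, and their total length is $\ell(\delta_n)+o(1)$.

The curves $\beta_i$ and $\beta_j$ have odd intersection number exactly when $(i-j)(\tau(i)-\tau(j))<0$. For a 2-cycle or a 3-cycle, every index belongs to such a pair. So no $\beta_j$ separates $M$.

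The number of one-sided $\beta_j$ is odd if $\delta_n$ is one-sided, and even otherwise. In both cases it differs from $k$. Hence some $\beta_j$ is of type II, and
$$\Delta(g)\le\sum_j\big(\ell(\beta_j)-\|[\beta_j]\|\big)\le\sum_j\ell(\beta_j)-\|[\delta_n]\|=o(1).\qquad∎$$

## 6. Realization

### Proof of Theorem 2

The implications (b)⇒(a) and (d)⇒(c) are trivial.

**(a)⇒(d).** By Theorem 1(d) and (1), each $p_i$ equals $\hat\gamma_i$ for a minimizing closed geodesic $\gamma_i$. In particular $p_i$ is rational. These geodesics are simple and pairwise transverse. Weight the edges by their lengths.

Then (C1) holds, and (C2) follows from (K1) and (K2). Every circuit other than the $\gamma_i$ has a corner and can be shortened, which gives (C3).

Next, $[\gamma_i]$ is $v_i$ or $2v_i$. Indeed, $H_1(M;\mathbb Z)/\langle\gamma_i\rangle\cong H_1(M',\partial M';\mathbb Z)$, where $M'$ is $M$ cut along $\gamma_i$, and the torsion of this group is annihilated by $2$. An integral lift of $v_i$ is torsion in this quotient, so $2v_i\in\mathbb Z[\gamma_i]$.

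Thus $\ell(\gamma_i)\le2\|v_i\|_P$, and we can cut $\gamma_i$ into $K_i$ arcs of length $<r_P/2$. Suppose that an arc of $\gamma_i$ and an arc of $\gamma_j$ share two points. The two subarcs between these points form a loop of length $<r_P$, whose class in $H$ is therefore zero.

Say the subarc of $\gamma_j$ is no longer than that of $\gamma_i$. Substituting it into $\gamma_i$ gives a closed curve with a corner, of class $[\gamma_i]$ and of length at most $\|[\gamma_i]\|$. This is impossible. Hence $\#(\gamma_i\cap\gamma_j)\le K_iK_j$.

**(c)⇒(b).** As in the Hedlund-type constructions of [BB], [J] and [BM], we make the metric large away from the curves. The additional difficulty is that our curves cross.

*Step 1: making the curves geodesic.* Near each crossing, straighten the branches to their tangent lines in an isothermal chart. This does not change the combinatorics of $G$. Choose $g_0$ in the given conformal class that is Euclidean in these charts near the crossings.

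A curve is a geodesic of $e^{2\varphi}g_0$ exactly when the normal component of $\nabla\varphi$ along it equals its $g_0$-curvature vector. Prescribe the normal derivative of $\varphi$ along $G$ in this way. Prescribe its values along each edge $e$ so that they vanish near the endpoints and $\int_e\exp(\varphi)\,ds=\lambda(e)$.

All these data vanish near the crossings, and elsewhere $G$ is a submanifold. So they extend to a smooth function $\varphi$ that vanishes near the crossings. For $g_1=e^{2\varphi}g_0$, the $\gamma_i$ are geodesics, each edge $e$ has length $\lambda(e)$, and the metric is Euclidean near the crossings.

*Step 2: a cochain for each facet.* Let $c\in H^*$ equal $1$ on a facet of $P$. Let $\Gamma_c$ consist of the $\gamma_i$ with $|c(p_i)|=1$, oriented so that $c$ is positive on them. By (C2) they are disjoint.

By (C1) and (C3), $|c([\delta])|\le\lambda(\delta)$ for every circuit $\delta$, with equality only for the curves of $\Gamma_c$. Decrease slightly the weights of all edges not in $\Gamma_c$, obtaining weights $\lambda'$ for which these finitely many inequalities still hold.

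Every real cycle in $G$ is a positive combination of oriented circuits without cancellation. So $c$ has norm at most $1$ on the cycle space, for the $\ell^1$-norm with weights $\lambda'$. By Hahn–Banach it extends to a cochain $\theta$ with $|\theta(e)|\le\lambda'(e)$. Therefore
$$\theta(e)=\lambda(e)\ \text{ on the oriented edges of }\Gamma_c,\qquad|\theta(e)|<\lambda(e)\ \text{ on all other edges.}$$

*Step 3: a closed form for each facet.* Near $\gamma\in\Gamma_c$, use Fermi coordinates $(x,y)$ for $g_1$ and put
$$\omega=dx+d\big(a(x)y^2\big).$$
Here $a$ is a smooth function on $\gamma$ with $a(x)=-(x-x_0)$ near each crossing $x_0$. The form is well defined even if $\gamma$ is one-sided.

Since $\gamma$ is a geodesic, $g_1=(1+O(y^2))\,dx^2+dy^2$. Hence $|\omega|=1+O(y^2)$. Sufficiently near a crossing the metric is Euclidean, and
$$|\omega|^2=(1-y^2)^2+4(x-x_0)^2y^2\le1-y^2.\tag{2}$$
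Near the crossings that are not on $\Gamma_c$, put $\omega=0$.

Now let $e$ be an edge not in $\Gamma_c$, with Fermi coordinates $(s,y)$. Near each of its ends, $\omega$ is already defined, and we write it there as $dU$. By (2) and transversality, $|\omega|<1$ at the interior points of $e$ near its ends.

Let $\chi(s)\in[0,1]$ be a cutoff with small support that equals $1$ near the ends. If $e$ has no ends, take $\chi=0$. Extend $\omega$ along $e$ by the closed form
$$\big(\chi(s)\,\partial_sU(s,0)+(1-\chi(s))\,\kappa\big)\,ds+d\big(\chi(s)(U(s,y)-U(s,0))\big),$$
where the constant $\kappa$ is chosen so that its integral over $e$ is $\theta(e)$. This form agrees with $dU$ near the ends.

As the support of $\chi$ shrinks, $\kappa$ tends to $\theta(e)/\lambda(e)$, so we may assume $|\kappa|<1$. Along $e$ the form equals $\chi\,dU+(1-\chi)\kappa\,ds$. It therefore has norm $<1$ at every interior point of $e$.

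We now have a closed form near $G$ whose edge integrals are given by $\theta$. So it represents the restriction of $c$ to a regular neighbourhood of $G$. There it differs from a global representative of $c$ by an exact form. Cutting off the primitive gives a smooth closed form $\omega_c$ on $M$, of class $c$, that equals $\omega$ near $G$.

*Step 4: the conformal factor.* Let $f_i$ be a smooth function that is positive off $\gamma_i$ and equals $\operatorname{dist}_{g_1}(\cdot,\gamma_i)^2$ near $\gamma_i$. Put $f=\prod f_i$. We claim that
$$|\omega_c|_{g_1}\le1+Cf$$
for large $C$. By compactness it suffices to check this near each point.

* Near a crossing, or near an interior point of an edge not in $\Gamma_c$, we have $|\omega_c|\le1$.
* Near any other point of $G$, we have $|\omega_c|=1+O(y^2)$, while $f$ is at least a positive multiple of $y^2$.
* Off $G$, we have $f>0$.

Choose one $C$ for all facets, and put $g=(1+Cf)^2g_1$. Then $|\omega_c|_g\le1$ for every facet, so $B_g\subset P$. The lengths of the $\gamma_i$ are unchanged, so $\pm p_i\in B_g$ by (C1). Hence $B_g=P$.

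**Decidability.** Condition (d) bounds the number of crossings. A regular neighbourhood of $G$ is then one of finitely many ribbon graphs, with twisted bands allowed. Its complement is a compact surface without closed components, whose Euler characteristic and boundary are determined. So the curve systems form a finite, computable list up to homeomorphism.

For each system there are finitely many identifications $\Lambda\cong\mathbb Z^b$ sending every $[\gamma_i]$ to $v_i$ or $2v_i$, because the $v_i$ span. For each identification, (C2) is a direct check. Conditions (C1) and (C3), with positivity of the weights, form a finite system of linear equations and strict inequalities with rational coefficients. ∎

### Proof of Theorem 3

**(a), necessity.** By Theorem 1 and (K1), two consecutive vertices are represented by disjoint curves of type I with independent classes.

Since $M$ has Euler characteristic $-1$, a non-contractible separating curve bounds a Möbius band. If one of our curves does so, the other lies outside that band, by independence. We may then replace the first curve by the core of the band. Doing this for each curve in turn, we obtain disjoint one-sided curves $a_1,a_2$ whose classes lie on the two vertex rays.

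The complement of their Möbius neighbourhoods is connected, has two boundary circles, and has Euler characteristic $-1$. It is therefore a projective plane with two holes. Thus $H_1(M;\mathbb Z)$ has generators $a_1,a_2,a_3$ and, up to signs, the single relation $2(a_1+a_2+a_3)=0$. So $[a_1],[a_2]$ is a basis of $\Lambda$.

**(a), sufficiency.** View $M$ as the real blow-up of $\mathbb R^2/\mathbb Z^2$ at the origin. The blow-down map identifies $(H,\Lambda)$ with $(\mathbb R^2,\mathbb Z^2)$.

Let $P$ be unimodular, and let $\gamma_i$ be the strict transform of the closed line $\mathbb Rv_i/\mathbb Zv_i$. Two such lines meet in $|\det(v_i,v_j)|$ points, and the blow-up removes their intersection at the origin. So (C2) holds.

Weight each edge by the $\|\cdot\|_P$-norm of its displacement vector in $\mathbb R^2$. Then (C1) holds. The class of a circuit $\delta$ is the sum of its displacement vectors, so $\lambda(\delta)\ge\|[\delta]\|_P$.

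Equality forces all these vectors into the cone over one side of $P$. Then $\delta$ lies in the union of the two curves corresponding to that side. These curves are disjoint, so $\delta$ is one of them. This proves (C3), and Theorem 2 applies.

**(b).** A centrally symmetric $b$-dimensional polytope has an even number of vertices, at least $2b$. Conversely, we construct certificates by induction on $b$.

For $b=2$ and $n\ge2$, inscribe a polygon in the unit circle with vertices on the rays through $\pm(1,0)$ and $\pm(j,1)$, for $0\le j\le n-2$. It is unimodular and has $2n$ vertices.

Now suppose that $P$ has a certificate on $M$. Blow up a point outside $G$, obtaining a surface $M'$ with first Betti number $b+1$. Add the exceptional curve $\gamma_0$ to the system, with weight $\varepsilon$. The blow-down map $\pi:H_1(M';\mathbb R)\to H$ is onto, with kernel $\mathbb R[\gamma_0]$. Put $p_i'=[\gamma_i]/\lambda(\gamma_i)\in H_1(M';\mathbb R)$ and
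$$P_\varepsilon=\operatorname{conv}\{\pm[\gamma_0]/\varepsilon,\ \pm p'_1,\dots,\pm p'_n\}.$$

Each $\pm p_i'$ is the only listed point above the vertex $\pm p_i$, so it is a vertex of $P_\varepsilon$. For small $\varepsilon$, the points $\pm[\gamma_0]/\varepsilon$ are vertices too.

For any class $z$, write $\pi z=\sum t_ip_i$ with $\sum|t_i|=\|\pi z\|_P$. Then $z=\sum t_ip_i'+t[\gamma_0]$ for some $t$, and
$$\|z\|_{P_\varepsilon}\le\|\pi z\|_P+\varepsilon|t|.$$
Condition (C3) is a finite list of strict upper bounds on norms. So is (C2), since it says that $\|p_i\pm p_j\|_P<2$ whenever $\gamma_i$ crosses $\gamma_j$. Both conditions therefore hold for $P_\varepsilon$ when $\varepsilon$ is small. Thus $P_\varepsilon$ has a certificate and has $2n+2$ vertices. ∎

## 7. Hyperbolic metrics

That minimizing geodesics avoid short separating geodesics was observed in [MP, Lemma 2.8]. We need a version that includes one-sided curves.

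**Lemma 8.** *Let $g$ be hyperbolic. Let $a$ be a simple closed geodesic that is either one-sided of length $<\rho$, or separating of length $<2\rho$. Then no minimizing closed geodesic crosses $a$.*

*Proof.* Suppose that one does. Then two of its lifts $\sigma_1,\sigma_2$ cross a lift of $a$ in opposite directions, at points less than $\rho$ apart. In the one-sided case, take a lift and its image under the glide reflection along $a$. In the separating case, the closed geodesic crosses $a$ in both directions.

Both lifts are calibrated by one function $u$, so they are disjoint by (K1). As distinct lifts of a closed geodesic, they share no endpoint. They therefore have a common perpendicular, of length $d<\rho$. Parametrize them from its feet.

The points $\sigma_1(t)$ and $\sigma_2(-t)$ lie on the same side of the perpendicular. Their distance $D_t$ satisfies $\sinh(D_t/2)=\cosh t\,\sinh(d/2)$. For $t>0$,
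$$4t=\big[u(\sigma_1(t))-u(\sigma_2(-t))\big]+\big[u(\sigma_2(t))-u(\sigma_1(-t))\big]\le2D_t .$$
So $\tanh t\le\sinh(d/2)$ for all $t>0$. This gives $d\ge\rho$, a contradiction. ∎

**Proof of Theorem 4(a).** Let $a_1,\dots,a_b$ be the given geodesics. By Lemma 8, every other minimizing closed geodesic is disjoint from them.

Collapsing each $a_i$ to a point gives a closed surface of Euler characteristic $1$, which is a projective plane. A two-sided simple closed curve avoiding the $a_i$ bounds a disc there. Its class in $H$ is therefore $2\sum\epsilon_i[a_i]$, with $\epsilon_i\in\{0,\pm1\}$. A one-sided curve has half the class of the boundary of its Möbius neighbourhood. So only finitely many classes occur in (1). ∎

**Proof of Theorem 4(b).** We use the following facts about hyperbolic surfaces with $b=2$ [G, §1].

* There is a unique simple closed geodesic whose complement is a one-holed torus $T$. Its length is $m$.
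* The two-sided simple closed geodesics are those in the interior of $T$.
* The remaining simple closed geodesics are one-sided and cross the first one once. Disjointness puts them in bijection with the two-sided ones, $\gamma\leftrightarrow\gamma'$, and
$$\cosh\frac{\ell(\gamma)}2=\sinh\frac{\ell(\gamma')}2\,\sinh\frac m2 .\tag{3}$$

Collapsing the geodesic of length $m$ gives a torus whose integer homology is $\Lambda$. In this torus, $\gamma$ and $\gamma'$ are disjoint essential simple closed curves. So $[\gamma']=\pm[\gamma]$, and this class is primitive. Put $Q=\sinh(m/2)\tanh(s/2)$.

Suppose $Q>1$. By (3), $\sinh(\ell(\gamma')/2)\le Q^{-1}\sinh(\ell(\gamma)/2)$. Writing $\ell=\ell(\gamma)$, we obtain
$$\ell-\|[\gamma]\|\ge\ell-2\operatorname{arsinh}\big(Q^{-1}\sinh(\ell/2)\big).$$
The right side is continuous and positive on $[s,\infty)$, with limit $2\log Q>0$. Every curve of type II is homotopic to one of the geodesics $\gamma$ and is at least as long. So $\Delta(g)>0$, and $B_g$ is a polygon by Theorem 1.

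Suppose $Q\le1$. By (3), every $\gamma'$ satisfies
$$\sinh\frac{\ell(\gamma')}2\ge\frac{\cosh(s/2)}{\sinh(m/2)}\ge\sinh\frac s2.$$
So every simple closed geodesic with non-zero class has primitive class and length at least $s$.

If $B_g$ were a polygon, the primitive vectors on its vertex rays would therefore have norm at least $s$. The norm is linear on the cone over each side, and these cones are unimodular by Theorem 3(a). So every non-zero element of $\Lambda$ would have norm at least $s$. The two-sided geodesic of length $s$ would then be minimizing. This gives $\Delta(g)=0$, contradicting Theorem 1. ∎

**Proof of Theorem 4(c).** Take a hyperbolic sphere with $b+1$ short geodesic boundary circles, and identify antipodal points on each circle. By (a), this gives a hyperbolic metric $g_0$ on $M$ with polyhedral stable norm.

There is also a hyperbolic metric $g_1$ whose stable norm is not polyhedral. For $b=2$, take $m\le\rho$ and use (b).

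For $b\ge3$, let a geodesic of length $<2\rho$ cut off a one-holed torus $T$, and let $\alpha\subset T$ be a non-separating curve. By (1), some minimizing closed geodesic $\delta$ has $\alpha^*([\delta])\ne0$. By Lemma 8 it lies in $T$, where it has non-zero intersection number with $\alpha$. So it is of type II, and $\Delta(g_1)=0$.

Join $g_0$ to $g_1$ by a continuous path $g_t$ of hyperbolic metrics, for instance by uniformizing $(1-t)g_0+tg_1$. By the openness in Theorem 1, there is a first time $t_*>0$ at which $B_{g_t}$ is not a polytope.

The balls $B_{g_t}$ vary continuously in the Hausdorff distance. A limit of polytopes with a bounded number of vertices is a polytope. Hence the number of vertices of $B_{g_t}$ tends to infinity as $t\uparrow t_*$. ∎
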